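\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\mathfrak p}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\HGM}{\mathcal H}
\newcommand{\J}{\mathbf J}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\hgm}{\HGM((a,b),(c,d)|\xi)}
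\newcommand{\hsum}{H_{\p}((a,b),(c,d)|\xi)}

\begin{document}

\title{A short proof of the trace formula for rank $2$ hypergeometric motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golfieri Madriaga, Pacetti and Rodriguez-Villegas proved that the Frobenius traces of a rank $2$ hypergeometric motive are finite hypergeometric sums. We give a short proof, valid for all generic parameters at once, based on a ruling of the quadric over which Katz's exponential sum runs. A plane section of the same quadric gives their descent theorem, without its irreducibility hypothesis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gauss's hypergeometric series is tied to geometry by Euler's integral
\begin{equation}\label{eq:euler}
\frac{\Gamma(b)\Gamma(c-b)}{\Gamma(c)}\,{}_2F_1(a,b;c|z)=\int_0^1x^{b-1}(1-x)^{c-b-1}(1-zx)^{-a}\,dx.
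\end{equation}
For rational parameters the integrand lives on a cyclic cover of the line, the \emph{Euler curve}. Over a finite field, Gamma values become Gauss sums, the series becomes a \emph{finite hypergeometric sum}, and the integral becomes a trace of Frobenius.

Throughout, $(a,b),(c,d)$ are rational parameters which are \emph{generic}, that is,
\[
a-c,\quad a-d,\quad b-c,\quad b-d\ \notin\ \Z.
\]
We write $N$ for their least common denominator and put $F=\Q(\zeta_N)$. Guided by \eqref{eq:euler}, Golfieri Madriaga, Pacetti and Rodriguez-Villegas \cite{GPRV} define a motive $\hgm$ by twisting a piece of the first cohomology of the Euler curve by motives of rank one. Their main theorem \cite[Theorems 1 and 8.15]{GPRV} is the following. All definitions are recalled below.

\begin{thm}\label{thm:trace}
Let $L$ be a finite extension of $F$ and let $\xi\in L\setminus\{0,1\}$. Let $\p\nmid N$ be a prime of $L$ with $v_\p(\xi)=v_\p(\xi-1)=0$. Then $\hgm$ has good reduction at $\p$, and
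\[
\Tr\bigl(\Frob_\p\mid\hgm\bigr)=\hsum.
\]
\end{thm}

The purpose of this note is to give a simpler proof. By orthogonality of characters, $H_\p$ is a multiple of Katz's exponential sum \cite[\S8.2]{Katz}, which runs over the quadric $\xi t_1t_2=t_3t_4$ and has phase $t_1+t_2+t_3+t_4$. This quadric is ruled:
\begin{equation}\label{eq:ruling}
(t_1,t_2,t_3,t_4)=(u,\,-xv,\,v,\,-\xi xu),\qquad t_1+t_2+t_3+t_4=(1-\xi x)u+(1-x)v.
\end{equation}
For fixed $x$, the sums over $u$ and $v$ are Gauss sums, and what remains is Euler's integrand. This one substitution produces the Euler curve together with both of its twisting factors. A fixed point count on the curve finishes the proof.

Results of this type have a long history. Finite analogues of \eqref{eq:euler} go back to Koblitz \cite{Koblitz} and Greene \cite{Greene}. See \cite[Corollary 3.5]{Otsubo} for a concise treatment and \cite{KV} for Euler varieties of any dimension. For $d=1$ the relation with the cohomology of the curve is studied in \cite[Chapter 6]{FLRST} and \cite{Nakagawa}. The usual passage between Euler's sum and $H_\p$, which is also the one in \cite{GPRV}, imitates termwise integration. One expands in Jacobi sums, converts these to Gauss sums while keeping track of trivial characters, and shifts the parameters to reach general $d$. Substitution \eqref{eq:ruling} replaces all of this. It needs neither the relation between Jacobi and Gauss sums nor the reflection formula, and it has no exceptional terms.

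On the geometric side, \cite[\S7]{GPRV} counts points on twists of an irreducible curve and separates old from new cohomology. We instead average Lefschetz's formula over the group, as is classical for Artin $L$-functions. The ramified points then cancel, and it makes no difference whether the curve is irreducible.

The idea of summing out variables in which a phase is linear is not new. In the theory of $A$-hypergeometric functions it is the Cayley trick, which turns Laplace integrals into Euler integrals \cite{GKZ,MH}, and Katz's sums are known to be $A$-hypergeometric \cite{Fu}. Our contribution is to observe that, in the coordinates \eqref{eq:ruling}, it gives exactly the formula required by Theorem~\ref{thm:trace}.

The quadric also makes the symmetries $a\leftrightarrow b$ and $c\leftrightarrow d$ visible, and this leads to the descent theorem of \cite{GPRV}. Let $H\subseteq(\Z/N)^\times=\Gal(F/\Q)$ be the stabilizer of the two multisets $\{a,b\}$ and $\{c,d\}$ modulo $\Z$, and let $K=F^H$.

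\begin{thm}\label{thm:descent}
Suppose that $a+b$ and $c+d$ are integers. Let either $k=K(z)$ and $\xi=z$, or $k=K$ and $\xi\in K\setminus\{0,1\}$. Then $\hgm$ descends to a motive over $k$ with coefficients in $K$. When $k=K$, the Frobenius traces of this motive lie in $K$.
\end{thm}

For geometrically irreducible Euler curves this is \cite[Theorem 9.2]{GPRV}. In the reducible case it is shown there that the Galois representations of the specializations extend to $K$ (see also \cite[Theorem 3.2 and Remark 3.3]{MPV}).

\smallskip

The note is organized as follows. Section~\ref{sec:jacobi} fixes the notation for the factors of rank one. Section~\ref{sec:sums} carries out the substitution, and Section~\ref{sec:curve} the fixed point count. In Section~\ref{sec:hgm} we recall the definition of the motive and deduce Theorem~\ref{thm:trace}. Section~\ref{sec:descent}, which is not needed for Theorem~\ref{thm:trace}, proves Theorem~\ref{thm:descent}. We use the definitions of \cite{GPRV} but none of its results; numbered references are to its first arXiv version.

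\section{Jacobi motives}\label{sec:jacobi}

Let $L,\xi,\p$ be as in Theorem~\ref{thm:trace} and let $\FF_q$ be the residue field of $\p$, so that $N\mid q-1$. For $t\in\FF_q^\times$ and $r\in\frac1N\Z$, let $\br t^r\in\mu_N\subset F$ be the root of unity congruent to $t^{(q-1)r}$ modulo $\p$. In the notation of \cite{GPRV}, $\br t^r=\chi_\p(t)^{Nr}$. Fix a non-trivial additive character $\psi$ of $\FF_q$. For a character $\varphi$ of $\FF_q^\times$ put
\[
g(r,\varphi)=\sum_{t\in\FF_q^\times}\psi(t)\br t^r\varphi(t),\qquad g(r)=g(r,1).
\]
These Gauss sums are non-zero, and $g(0)=-1$. If $r\notin\Z$, then $\br{\cdot}^r$ is non-trivial, so
\begin{equation}\label{eq:scale}
\sum_{u\in\FF_q^\times}\psi(wu)\br u^r=
\begin{cases}
g(r)\br w^{-r}&\text{if }w\neq0,\\
0&\text{if }w=0.
\end{cases}
\end{equation}

\begin{definition}
Let $r_i,s_j\in\frac1N\Z$ satisfy $\sum r_i\equiv\sum s_j\bmod\Z$. The \emph{Jacobi motive} $\J((r_i),(s_j))$ is the rank one motive over $F$ whose value at $\Frob_\p$ is $\prod_i(-g(r_i))/\prod_j(-g(s_j))$.
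\end{definition}

By Weil's theorem \cite{Weil}, these values define a Hecke character unramified outside $N$. As in \cite{GPRV}, we identify a Jacobi motive with its Hecke character. We abbreviate
\[
\J=\J((-a,-b,c,d),(c-b,d-a)),\qquad \J(\p)=\frac{g(-a)g(-b)g(c)g(d)}{g(c-b)g(d-a)}.
\]
Let $\varkappa$ be the character, of order at most $2$, of the extension $F(\zeta_{2N})/F$. It is unramified outside $N$, and $\varkappa(\p)=\br{-1}^{1/N}$.

\begin{remark}
Two conventions should be made explicit. First, $\Frob_\p$ is the geometric Frobenius, which acts on cohomology as the Frobenius endomorphism does in \cite[\S7]{GPRV}. Motives of rank one are normalized by their values at this element. Second, the formula printed in \cite[Definition 5.2]{GPRV} has an additional overall sign $-1$. That sign must be dropped to obtain a Hecke character, and it is dropped in \cite[Lemma 9.3]{GPRV}. See also Example~\ref{ex:legendre}.
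\end{remark}

\section{Finite hypergeometric sums}\label{sec:sums}

In our notation, \cite[Definitions 6.1 and 6.3]{GPRV} read as follows.

\begin{definition}
The \emph{finite hypergeometric sum} at $\p$ is
\[
\hsum=\frac1{1-q}\sum_{\varphi}\frac{g(-a,\varphi)\,g(-b,\varphi)\,g(c,\overline\varphi)\,g(d,\overline\varphi)}{g(-a)\,g(-b)\,g(c)\,g(d)}\,\varphi(\xi),
\]
where $\varphi$ runs over the characters of $\FF_q^\times$.
\end{definition}

The finite analogue of Euler's integral is
\[
S=\sum_{x\in\FF_q\setminus\{0,1,1/\xi\}}\br x^{d-b}\br{1-x}^{b-c}\br{1-\xi x}^{a-d}\br\xi^d.
\]

\begin{proposition}\label{prop:sum}
We have $\hsum=-S\cdot\J(\p)^{-1}\br{-1}^{d-b}$.
\end{proposition}

\begin{proof}
Put $T=-g(-a)g(-b)g(c)g(d)\,\hsum$ and write out the four Gauss sums that involve $\varphi$, with variables $t_1,\dots,t_4\in\FF_q^\times$. The sum $\sum_\varphi\varphi(\xi t_1t_2/t_3t_4)$ equals $q-1$ if $\xi t_1t_2=t_3t_4$, and $0$ otherwise. Hence
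\[
T=\sum_{\xi t_1t_2=t_3t_4}\psi(t_1+t_2+t_3+t_4)\,\br{t_1}^{-a}\br{t_2}^{-b}\br{t_3}^{c}\br{t_4}^{d}.
\]
Substitution \eqref{eq:ruling} is a bijection from $(\FF_q^\times)^3$ onto the range of summation, with inverse $u=t_1$, $v=t_3$, $x=-t_2/t_3$. Therefore
\[
T=\sum_{x\neq0}\br{-x}^{d-b}\br\xi^d
\Bigl(\sum_{u\neq0}\psi\bigl((1-\xi x)u\bigr)\br u^{d-a}\Bigr)
\Bigl(\sum_{v\neq0}\psi\bigl((1-x)v\bigr)\br v^{c-b}\Bigr).
\]
Since $d-a$ and $c-b$ are not integers, \eqref{eq:scale} gives $T=\br{-1}^{d-b}g(d-a)g(c-b)\,S$.
\end{proof}

\section{Frobenius on the Euler curve}\label{sec:curve}

\begin{definition}
Let $U=\PP^1\setminus\{0,1,1/\xi,\infty\}$. The \emph{Euler curve} $\C$ is the smooth projective model of the cover of $U$ given by
\[
y^N=f(x),\qquad f(x)=x^{N(d-b)}(1-x)^{N(b-c)}(1-\xi x)^{N(a-d)}\xi^{Nd}.
\]
An element $\zeta\in\mu_N$ acts by $[\zeta](x,y)=(x,\zeta y)$. A subscript $\chi_0$ on a motive or a cohomology group denotes the part on which $[\zeta]^*=\zeta$ for all $\zeta\in\mu_N$.
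\end{definition}

The curve and the action depend only on the parameters modulo $\Z$. We do not assume that $\C$ is geometrically connected. The orders of $f$ at the four missing points are
\begin{equation}\label{eq:orders}
N(d-b),\qquad N(b-c),\qquad N(a-d),\qquad N(c-a),
\end{equation}
and genericity says precisely that none of them is divisible by $N$.

Let $R$ be the local ring of $L$ at $\p$. The next statement is an explicit case of Abhyankar's lemma.

\begin{lemma}\label{lem:model}
The cover $\C\to\PP^1$ extends, with its action, to a finite cover $\X\to\PP^1_R$ which is smooth over $R$ and is given by $y^N=f(x)$ over $U$. For each of the four missing sections, some non-trivial subgroup of $\mu_N$ fixes all geometric points of $\X$ above it.
\end{lemma}

\begin{proof}
As $\xi$, $\xi-1$ and $N$ are units of $R$, the four sections are disjoint and $y^N=f(x)$ is a finite \'etale cover of their complement. Let $\X$ be the normalization of $\PP^1_R$ in this cover. Normalization commutes with \'etale base change, so we may work \'etale locally along a section $t=0$. There $f$ is $t^m$ times a unit, with $m$ taken from \eqref{eq:orders}. After adjoining an $N$-th root of the unit, the equation becomes $y^N=t^m$.

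Put $n=\gcd(m,N)$ and $e=N/n>1$. Over $t\neq0$ this cover is the disjoint union of $n$ translates of $y^e=t^{m/n}$, and the latter is parametrized by $(t,y)=(s^e,s^{m/n})$. So its normalization consists of $n$ copies of $s^e=t$. Each copy is smooth over $R$, is preserved by $\mu_e$, and is totally ramified along $t=0$.
\end{proof}

Let $\lambda$ be a prime of $F$ not dividing $q$. Cohomology will mean geometric \'etale cohomology with coefficients in $F_\lambda$. We use two standard facts \cite[VI.4.2 and VI.12.3]{Milne}.
\begin{itemize}
\item The cohomology of the generic fibre of a smooth proper $R$-scheme is unramified. It is functorially isomorphic to that of the special fibre, and $\Frob_\p$ acts as the $q$-power endomorphism $\Fr$.
\item If $h$ is an endomorphism of a smooth projective curve over $\overline\FF_q$ whose fixed points are all simple, then their number is $\sum_i(-1)^i\Tr(h^*\mid H^i)$.
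\end{itemize}

\begin{proposition}\label{prop:curve}
The representation $H^1(\C)_{\chi_0}$ is unramified at $\p$, and the trace of $\Frob_\p$ on it is $-S$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:model} and the first fact, the representation is unramified and we may compute on the geometric special fibre $X$ of $\X$. Every connected component of $X$ has a point above $x=0$, so one non-trivial subgroup of $\mu_N$ preserves all the components. It acts trivially on $H^0(X)$ and $H^2(X)$, which therefore have no $\chi_0$-part.

The projector onto the $\chi_0$-part is $\frac1N\sum_\zeta\zeta\,[\zeta^{-1}]^*$. Each map $[\zeta^{-1}]\circ\Fr$ has zero differential, hence simple fixed points. The second fact gives
\[
-\Tr\bigl(\Fr^*\mid H^1(X)_{\chi_0}\bigr)=\frac1N\sum_{P\in X(\overline\FF_q)}\ \sum_{\zeta\,:\,\Fr(P)=[\zeta]P}\zeta.
\]
The inner sum is empty or runs over a coset of the stabilizer of $P$. If $P$ does not lie above $U$, the stabilizer is non-trivial and the sum is $0$. If $P=(x,y)$ lies above $U$, then $\Fr(P)=[\zeta]P$ means that $x\in\FF_q$ and that $\zeta$ reduces to $y^{q-1}=f(x)^{(q-1)/N}$, that is, $\zeta=\br{f(x)}^{1/N}$. There are $N$ points above each $x\in U(\FF_q)$, so the right hand side is $\sum_{x\in U(\FF_q)}\br{f(x)}^{1/N}=S$.
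\end{proof}

\section{Rank two hypergeometric motives}\label{sec:hgm}

We write $h^1$ for the weight one part of the motive of a curve, here with coefficients in $F$.

\begin{definition}\label{def:hgm}
The \emph{hypergeometric motive} is
\begin{equation}\label{eq:def1}
\hgm=h^1(\C)_{\chi_0}\otimes\J^{-1}\otimes\varkappa^{N(d-b)}.
\end{equation}
It has \emph{good reduction} at $\p$ if its $\lambda$-adic realizations, for $\lambda\nmid q$, are unramified at $\p$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
The three factors in \eqref{eq:def1} are unramified at $\p$, by Proposition~\ref{prop:curve} and \S\ref{sec:jacobi}. Their traces are $-S$, $\J(\p)^{-1}$ and $\br{-1}^{d-b}$. By Proposition~\ref{prop:sum} the product is $\hsum$.
\end{proof}

\begin{example}\label{ex:legendre}
For the parameters $(\frac12,\frac12),(1,1)$, the Euler curve is $y^2=x(1-x)(1-\xi x)$ and $\J(\p)=g(0)^2=1$. So $H_\p$ is $(-1)^{(q-1)/2}$ times the Frobenius trace of the Legendre curve, in agreement with the classical formula recalled in \cite[Theorem 8.1]{GPRV}.
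\end{example}

In \cite[Definition 8.11]{GPRV}, formula \eqref{eq:def1} is used only when $\C$ is geometrically irreducible. A second formula \cite[Definition 8.14]{GPRV} is given for all generic parameters:
\begin{equation}\label{eq:def2}
\HGM((a-d,b-d),(c-d,1)|\xi)\otimes\J((-a,-b,c,d),(d-a,d-b,c-d))^{-1}\otimes\eta_d.
\end{equation}
Here $\eta_d$ is the Kummer character with value $\br\xi^d$ at $\p$. Equivalently, $\eta_d=h^0(E)_{\chi_0}$, where $E$ is the finite scheme $w^N=\xi^{Nd}$. The following lemma shows that our results hold for either formula.

\begin{lemma}\label{lem:same}
The motives \eqref{eq:def1} and \eqref{eq:def2} are isomorphic.
\end{lemma}

\begin{proof}
Let $N'$, $f'$, $\C'$, $\J'$ be attached to the parameters $(a-d,b-d),(c-d,0)$. Then $N'\mid N$ and $f=\xi^{Nd}(f')^{N/N'}$. Thus $y=y'w$ presents $\C$ as the quotient of $\C'\times E$ by the kernel of the product map $\mu_{N'}\times\mu_N\to\mu_N$. Hence
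$h^1(\C)_{\chi_0}\simeq h^1(\C')_{\chi_0}\otimes\eta_d$.
The sign character has value $\br{-1}^{d-b}$ for both sets of parameters. Finally $\J'=\J((d-a,d-b,c-d,0),(c-b,d-a))$, and since $-g(0)=1$,
\[
\J'\otimes\J((-a,-b,c,d),(d-a,d-b,c-d))=\J.\qedhere
\]
\end{proof}

\section{Descent to $K$}\label{sec:descent}

Let $k$ and $\xi$ be as in Theorem~\ref{thm:descent}. The Euler curve, formula \eqref{eq:def1} and Lemma~\ref{lem:same} make sense over $kF$, and $\Gal(kF/k)=H$. We may take $b=-a$ and $d=-c$, so that
\[
H=\{j\in(\Z/N)^\times:\ ja\equiv\pm a\ \text{ and }\ jc\equiv\pm c \bmod\Z\},
\]
with independent signs. We descend the three factors of \eqref{eq:def1} separately, beginning with those of rank one.

\begin{lemma}\label{lem:rankone}
The motive $\J$ is a Tate motive, and $\varkappa$ extends to a character of $\Gal(\overline\Q/K)$ of order at most $2$.
\end{lemma}

\begin{proof}
The product $g(r)g(-r)$ equals $\br{-1}^rq$ if $r\notin\Z$, and $1$ otherwise. Apply this with $r=a$, $c$ and $a+c$. The signs cancel, so $\J(\p)$ is a power of $q$ whose exponent does not depend on $\p$.

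Let $2^m$ be the exact power of $2$ dividing $N$. If $m=0$ then $\varkappa=1$, and if $m=1$ then $F(\zeta_{2N})=F(\sqrt{-1})$. If $m\geq2$, let $\zeta$ be a root of unity of order $2^m$ and put $\beta=(1+\zeta)^2/\zeta=2+\zeta+\zeta^{-1}$. Then $F(\zeta_{2N})=F(\sqrt\beta)$. Since $2^m$ divides the denominator of $a$ or of $c$, every $j\in H$ is $\pm1$ modulo $2^m$. Hence $\beta\in K$.
\end{proof}

\begin{proposition}\label{prop:descent}
The motive $h^1(\C)_{\chi_0}$ descends to a direct factor, with coefficients in $K$, of the $h^1$ of a curve over $k$.
\end{proposition}

\begin{proof}
Take $(u:v)=(1-x:\xi x-1)$ in \eqref{eq:ruling}. This identifies $U$ with the open conic
\[
\xi t_1t_2=t_3t_4,\qquad t_1+t_2+t_3+t_4=0,\qquad t_1t_2t_3t_4\neq0
\]
in $\PP^3$, the inverse being $x=-t_2/t_3$. On it we have
\[
\frac{t_2}{t_1}=\frac{x(1-\xi x)}{1-x},\qquad
\frac{t_3}{t_4}=\frac{1-\xi x}{\xi x(1-x)},\qquad
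f=\Bigl(\frac{t_2}{t_1}\Bigr)^{Na}\Bigl(\frac{t_3}{t_4}\Bigr)^{Nc}.
\]
Let $Z/k$ be the smooth projective model of the cover $s_1^N=t_2/t_1$, $s_2^N=t_3/t_4$, whose group is $\Delta=\mu_N\times\mu_N$. The character $\theta(\zeta_1,\zeta_2)=\zeta_1^{Na}\zeta_2^{Nc}$ maps $\Delta$ onto $\mu_N$, because $\gcd(Na,Nc,N)=1$. So $y=s_1^{Na}s_2^{Nc}$ presents $\C$ as $Z/\ker\theta$, and $h^1(\C)_{\chi_0}$ is isomorphic to the $\theta$-part $h^1(Z)_\theta$.

The curve $Z$ has two commuting involutions defined over $k$:
\[
\iota_1:\ t_1\leftrightarrow t_2,\ \ s_1\mapsto s_1^{-1};\qquad\qquad
\iota_2:\ t_3\leftrightarrow t_4,\ \ s_2\mapsto s_2^{-1}.
\]
Conjugation by $\iota_i$ inverts the $i$-th factor of $\Delta$. Let $W$ be the group generated by $\iota_1$ (omitted if $2a\in\Z$) and $\iota_2$ (omitted if $2c\in\Z$). It permutes simply transitively the set $\Theta$ of characters $\zeta_1^{\pm Na}\zeta_2^{\pm Nc}$ of $\Delta$. The projector onto $\bigoplus_{\theta'\in\Theta}h^1(Z)_{\theta'}$ is
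\[
\pi=\frac1{N^2}\sum_{\delta\in\Delta}\gamma(\delta)\,\delta^*,\qquad \gamma(\delta)=\sum_{\theta'\in\Theta}\theta'(\delta)^{-1}.
\]
Let $j\in H$, with corresponding automorphism $\sigma_j$. Raising to the $j$-th power permutes $\Theta$, so
\[
\sigma_j(\gamma(\delta))=\gamma(\delta^j)=\gamma(\delta).
\]
Thus $\pi$ has coefficients in $K$. It is also defined over $k$, because $\sigma_j$ conjugates the automorphism $\delta$ of $Z$ into $\delta^j$.

Since $\pi$ commutes with $W$, the projector $\pi\cdot|W|^{-1}\sum_{w\in W}w^*$ cuts out a factor of $h^1(Z)$ over $k$ with coefficients in $K$. Over $kF$, and with coefficients in $F$, this factor becomes
\[
\Bigl(\bigoplus_{\theta'\in\Theta}h^1(Z)_{\theta'}\Bigr)^W\simeq h^1(Z)_\theta\simeq h^1(\C)_{\chi_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
The first assertion follows from Lemma~\ref{lem:rankone} and Proposition~\ref{prop:descent}. Now let $k=K$. Up to a Tate twist, the descended motive is a quadratic twist of a factor of $h^1(Z)$ with coefficients in $K$. It is therefore the $h^1$ of an abelian variety on which $K$ acts up to isogeny. At a prime of good reduction not dividing $\ell$, let $\tau\in K\otimes\Q_\ell$ be the $K\otimes\Q_\ell$-linear trace of Frobenius. For $\alpha\in K$, the number $\Tr_{K/\Q}(\alpha\tau)$ is the trace of the element $\alpha\circ\Fr$ of the endomorphism algebra of the reduction, hence is rational \cite[\S19, Theorem 4]{Mumford}. The trace form of $K/\Q$ is non-degenerate, so $\tau\in K$.
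\end{proof}

\begin{remark}
The plan of this section, namely to treat the factors of rank one separately and then to divide by involutions, is that of \cite[\S9]{GPRV}. Quotients of cyclic covers with four branch points by a Klein four-group were used earlier by Bouw and M\"oller \cite{BM}, and Beukers \cite{Beukers} used twisted forms of Katz's sum to study fields of definition. The advantage of the conic is that the involutions become transpositions of coordinates, so no formulas for them have to be found or checked.
\end{remark}

\end{document}
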